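\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Cavity Proof of the Resolvent Formula\\ for the Two Point Function of the SK Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
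\maketitle

\begin{abstract}
Brennecke, Schertzer, Xu and Yau proved that, for every $\beta<1$, the correlation matrix of the zero field Sherrington-Kirkpatrick model is close in Frobenius norm to a sum over self-avoiding paths, and close in operator norm to $(1+\beta^2-\beta\mG)^{-1}$. We give a short proof that needs no graph counting. Both statements follow from one approximate integration by parts formula for the cavity field: the formula gives the paths, and its derivative gives the resolvent.
\end{abstract}

\section{Introduction and Main Result}\label{sec:intro}

The Sherrington-Kirkpatrick (SK) model \cite{SK} without external field, at inverse temperature $\beta\geq0$, has the Hamiltonian and Gibbs expectation
\[
H_N(\sigma)=\beta\sum_{1\leq i<j\leq N}g_{ij}\sigma_i\sigma_j,\qquad
\la f\ra=\frac{1}{2^NZ_N}\sum_{\sigma\in\{-1,1\}^N}f(\sigma)\,e^{H_N(\sigma)},
\]
where $Z_N$ is determined by $\la1\ra=1$. The couplings $(g_{ij})_{i<j}$ are independent with law $\mathcal N(0,1/N)$, and $\E$ is the expectation over them. Setting $g_{ji}=g_{ij}$ and $g_{ii}=0$, we collect them in a symmetric matrix $\mG$. Our subject is the matrix $\mM$ of two point functions $m_{ij}=\la\sigma_i\sigma_j\ra$.

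Mean field theory predicts two approximate equations for $m_{ij}$ with $i\neq j$ (see \cite{ABSY}):
\begin{equation}\label{eq:meanfield}
m_{ij}\approx\beta\sum_{k\neq i}g_{ik}m^{(i)}_{kj}
\qquad\text{and}\qquad
(1+\beta^2)\,m_{ij}\approx\beta\sum_kg_{ik}m_{kj}.
\end{equation}
Here $m^{(i)}_{kj}$ is computed in the system without spin $i$. The second equation is of Thouless-Anderson-Palmer type \cite{TAP} and points to a resolvent of $\mG$. The first is a cavity equation. Its iteration leads to the matrix $\mP=(p_{ij})$ with $p_{ii}=1$ and
\[
p_{ij}=\sum_{\gamma:\,i\to j}\ \prod_{\{k,l\}\in\gamma}\beta g_{kl}\qquad(i\neq j),
\]
where $\gamma$ runs over all self-avoiding paths from $i$ to $j$ in the complete graph on $\{1,\dots,N\}$. Brennecke, Schertzer, Xu and Yau confirmed both predictions up to the critical temperature, and the purpose of this note is to give a simpler proof of their theorem. We write $\|\cdot\|$, $\|\cdot\|_{\op}$ and $\|\cdot\|_{\Fr}$ for the Euclidean, operator and Frobenius norms.

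\begin{theorem}[{\cite[Theorem 1.1]{BSXY}}]\label{thm:main}
Let $0\leq\beta<1$. Then, in probability as $N\to\infty$,
\[
\|\mM-\mP\|_{\Fr}\to0\qquad\text{and}\qquad\|\mP-(1+\beta^2-\beta\mG)^{-1}\|_{\op}\to0,
\]
and hence also $\|\mM-(1+\beta^2-\beta\mG)^{-1}\|_{\op}\to0$.
\end{theorem}

\noindent\textbf{Remarks:}
\begin{itemize}
\item[1)] Our proof shows that all three norms are $O(N^{-1/4})$ in probability, and that $\E\|\mM-\mP\|_{\Fr}^2=O(N^{-1/2})$. We do not aim for the best exponent. For $\|\mM-\mP\|_{\Fr}$, the estimates in \cite{BSXY} give a faster rate in probability.

\item[2)] The proof in \cite{BSXY} builds on the graphical expansion and the limit theorem for $Z_N$ of Aizenman, Lebowitz and Ruelle \cite{ALR}. It controls seven error terms in $\mM-\mP$ by truncating and counting graphs, and then compares $\mP$ with the resolvent through a second graphical decomposition. None of this is used here. All we need to know about $\mP$ is that it solves the first equation in \eqref{eq:meanfield} exactly.

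\item[3)] The equations \eqref{eq:meanfield} were established for small $\beta$ in \cite{ABSY}. That $\mP$ arises by iteration is pointed out in \cite[Remark 2]{BSXY}. Brennecke, Schertzer and Van Dam \cite{BSV} carried out such an iteration rigorously, for small $\beta$ and with an external field, with an error $O(N^{-1})$ per entry. Corollary \ref{cor:paths} below uses the same contraction. Theorem \ref{thm:main}, however, calls for an error $o(N^{-1})$ and for all $\beta<1$.

\item[4)] El Alaoui and Gaitonde \cite{EG} deduced from known overlap expansions that $\E\|(1+\beta^2-\beta\mG)\mM-1\|_{\Fr}^2$ tends to $2\beta^4(1-\beta^2)^{-2}$, and so bounded $\E\|\mM\|_{\op}$. Lemma \ref{lm:tap} shows that this residual tends to zero in probability once $\beta^2$ is replaced, in row $i$, by $\beta(\mG\mM)_{ii}$. Random diagonal errors are already factored out in \cite[Section 3]{BSXY}. The correction we use also appears in the work of Du, Huang, Mohanty and Rajaraman \cite[Section 4]{DHMR}, who prove high probability covariance bounds by a cavity expansion.

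\item[5)] Lemmas \ref{lm:moments}--\ref{lm:wick} are versions of known facts, included with proofs. Lemma \ref{lm:moments} and its proof are due to Talagrand \cite[Chapter 11]{Tal2}. Lemma \ref{lm:rho} is a form of the central limit theorem for the cavity field \cite{Tal1,Cha,Chen}, and Lemma \ref{lm:wick} is a case of the cavity computation behind the central limit theorem for overlaps \cite[Section 1.10]{Tal1}. Approximate Gaussian integration by parts for fields in the SK model is also the theme of Chatterjee's work \cite{Cha} on Stein's method.
\end{itemize}

The idea of the proof is as follows. Let $\la\cdot\ra_-$ be the Gibbs expectation with the last spin decoupled, and let $h=\sum_{k<N}g_{Nk}\sigma_k$ be the field acting on that spin. If the spins were jointly Gaussian under $\la\cdot\ra_-$, integration by parts would give
\begin{equation}\label{eq:idea}
\la\sigma_je^{th}\ra_-=t\,\la e^{th}\ra_-\la\sigma_jh\ra_-\qquad(j<N).
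\end{equation}
Our main estimate, Proposition \ref{prop:ibp}, says that \eqref{eq:idea} holds for the actual spins up to an $L^2$ error $O(N^{-5/4})$. A matrix with entries of this size has vanishing Frobenius norm. At $t=\beta$, the identity \eqref{eq:idea} is the first equation in \eqref{eq:meanfield}, and its derivative at $t=\beta$ yields the second one, with the correction from Remark 4. To bound the error we square it and integrate out the couplings $g_{Nk}$, which can be done exactly.

Section \ref{sec:setup} proves this estimate and deduces that $\mM$ is close to $\mP$. Section \ref{sec:proof} takes the derivative and completes the proof of Theorem \ref{thm:main}.

\section{Setup and Cavity Step}\label{sec:setup}

Apart from elementary tools, we use two classical results. The first is Gaussian concentration \cite[Theorem 5.5]{BLM}: a $1$-Lipschitz function $f$ of a standard Gaussian vector satisfies
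\begin{equation}\label{eq:conc}
\E e^{\lambda f}\leq e^{\lambda\E f+\lambda^2/2}\qquad\text{for all }\lambda\in\R.
\end{equation}
The second is that the largest eigenvalue of $\mG$ converges to $2$ in probability \cite{BY}.

Fix $\beta_0<1$. All constants $C,c>0$, including those implicit in $O(\cdot)$, are deterministic and uniform in $N$ and in $\beta\in[0,\beta_0]$. As usual, $\sigma^1,\sigma^2,\dots$ are replicas, that is, independent samples from the Gibbs measure under consideration. Their overlaps are $R_{ab}=N^{-1}\sum_{i\leq N}\sigma_i^a\sigma_i^b$.

\begin{lemma}\label{lm:moments}
For all integers $k,N\geq1$, we have $\E\la|R_{12}|^k\ra\leq C_kN^{-k/2}$.
\end{lemma}

\begin{proof}
We may assume $N\geq2$. Let $W=Z_N/\E Z_N$, let $\kappa=(1+\beta_0^2)/2<1$, and let $\eta$ be a standard Gaussian. Since $\E H_N(\sigma^1)H_N(\sigma^2)=\beta^2(NR_{12}^2-1)/2$,
\[
\E\big[W^2\la e^{(1-\beta_0^2)NR_{12}^2/4}\ra\big]
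\leq4^{-N}\sum_{\sigma^1,\sigma^2}e^{\kappa NR_{12}^2/2}
=\E\cosh^N\big(\eta\sqrt{\kappa/N}\big)\leq\E e^{\kappa\eta^2/2}\leq C.
\]
Thus $\E[W^2\la R_{12}^{2k}\ra]\leq C_kN^{-k}$ for all $k\geq0$. By Cauchy-Schwarz,
\[
\big(\E\la|R_{12}|^k\ra\big)^2\leq\E[W^{-2}]\;\E\big[W^2\la R_{12}^{2k}\ra\big],
\]
so it remains to show that $\E W^{-2}\leq C$.

As $\E W=1$ and $\E W^2\leq C$, the Paley-Zygmund inequality gives $\Prob(W\geq1/2)\geq2c$. By Markov's inequality for $W^2N\la R_{12}^2\ra$, there is then a constant $L$ such that
\[
A=\big\{W\geq1/2,\ N\la R_{12}^2\ra\leq L^2\big\}
\]
has probability at least $c$. View $A$ as a set of values of the standard Gaussian vector $y=(\sqrt Ng_{ij})_{i<j}$, and let $f(y)$ be the distance from $y$ to $A$. The function $\log W$ is convex in $y$, with
\[
\|\nabla\log W\|^2=\frac{\beta^2}N\sum_{i<j}m_{ij}^2\leq N\la R_{12}^2\ra.
\]
Its tangent planes at points of $A$ therefore give $\log W\geq-\log2-Lf$ everywhere. Since $f=0$ on $A$, the bound \eqref{eq:conc} with $\lambda=-1$ gives $c\leq e^{1/2-\E f}$, that is, $\E f\leq C$. With $\lambda=2L$ it then gives $\E W^{-2}\leq4\,\E e^{2Lf}\leq C$.
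\end{proof}

From now on $N\geq2$. We single out the last spin and write
\[
\eps=\sigma_N,\qquad x=N^{-1/2}(\sigma_k)_{k<N},\qquad g=(g_{Nk})_{k<N},\qquad z=\sqrt Ng,\qquad h=z\cdot x.
\]
Note that $\|x\|^2=v:=1-1/N$. Let $\la\cdot\ra_-$ be the Gibbs expectation on $\{-1,1\}^N$ for the Hamiltonian $H_N-\beta\eps h$. It does not depend on the standard Gaussian vector $z$, and it is invariant under $x\mapsto-x$. Under $\la\cdot\ra_-$, the sign $\eps$ is uniform and independent of $x$, and the first $N-1$ spins form an SK model at inverse temperature $\beta\sqrt v\leq\beta_0$.

For replicas we write $\eps_a,x^a,h_a$, and we put
\[
q_{ab}=x^a\cdot x^b=R_{ab}-\frac{\eps_a\eps_b}N,\qquad r=N^{-1/2}+\max_{1\leq a<b\leq5}|q_{ab}|\leq2.
\]
All Taylor remainders below are measured in powers of $r$. Lemma \ref{lm:moments}, applied to the first $N-1$ spins, gives
\begin{equation}\label{eq:r}
\E\la r^k\ra_-\leq C_kN^{-k/2}.
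\end{equation}

For $t\in\CC$ define
\[
\phi(t)=e^{th-t^2v/2},\qquad\rho(t)=\la\phi(t)\ra_-,
\]
and let $\phi_a(t)$ be $\phi(t)$ evaluated in replica $a$. The function $\rho$ is entire and even, and $\rho(\beta)=e^{-\beta^2v/2}\la\cosh\beta h\ra_-\geq e^{-1/2}$. Denote by $\E_z$ the expectation over $z$ alone. For every polynomial $f$ and all $t_1,\dots,t_n\in\CC$,
\begin{equation}\label{eq:gauss}
\E_z\Big[f(z)\prod_{a\leq n}\phi_a(t_a)\Big]=\exp\Big(\sum_{a<b\leq n}t_at_bq_{ab}\Big)\,\E_zf\Big(z+\sum_{a\leq n}t_ax^a\Big).
\end{equation}
This follows by completing the square for real $t_a$, and by analytic continuation in general.

\begin{lemma}\label{lm:rho}
For all $t\in\CC$ with $|t|\leq2$, we have $\E|\rho(t)-1|^4\leq CN^{-2}$.
\end{lemma}

\begin{proof}
Take $(t_1,t_2,t_3,t_4)=(t,t,\bar t,\bar t)$. By \eqref{eq:gauss},
\[
\E_z|\rho(t)-1|^4=\Big\la\E_z\prod_{a\leq4}(\phi_a(t_a)-1)\Big\ra_-
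=\Big\la\sum_{I\subset\{1,2,3,4\}}(-1)^{|I|}\exp\Big(\sum_{a,b\in I,\,a<b}t_at_bq_{ab}\Big)\Big\ra_-.
\]
Expand the exponentials to third order in the $q_{ab}$, with remainder $O(r^4)$. In a monomial of degree at most three, some index $a\in\{1,2,3,4\}$ occurs at most once. If $a$ does not occur, the contributions of $I$ and $I\cup\{a\}$ cancel for each $I$ with $a\notin I$. If $a$ occurs once, the monomial is odd in $x^a$ and has Gibbs average zero. Only the remainder is left, and \eqref{eq:r} applies.
\end{proof}

In the next lemma, $q=(q_{ab})_{a<b\leq4}$ and $\partial_{ab}=\partial/\partial q_{ab}$.

\begin{lemma}\label{lm:wick}
Let $F$ be a fixed homogeneous cubic polynomial in six variables. Then
\[
(1-\beta^2)\,\E\la q_{12}F(q)\ra_-=N^{-1}\,\E\la\partial_{12}F(q)\ra_-+O(N^{-5/2}).
\]
\end{lemma}

\begin{proof}
Put $R=(R_{ab})_{a<b\leq4}$ and $\Psi=(R_{12}-\eps_1\eps_2)F(R)$, so that $\Psi=O(r^3)$. By the symmetry between sites, $\E\la\sigma_i^1\sigma_i^2F(R)\ra$ does not depend on $i$. Hence, with $\rho=\rho(\beta)=\la\phi(\beta\eps)\ra_-$,
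\[
0=\E\la\Psi\ra=\E[\rho^{-4}Y],\qquad\text{where}\quad Y=\Big\la\Psi\prod_{a\leq4}\phi_a(\beta\eps_a)\Big\ra_-.
\]
Jensen's inequality, \eqref{eq:gauss} and \eqref{eq:r} give $\E Y^2\leq CN^{-3}$. Since $\rho\geq e^{-1/2}$, we have $\rho^{-4}=5-4\rho+O((\rho-1)^2)$. By Cauchy-Schwarz and Lemma \ref{lm:rho}, it follows that
\begin{equation}\label{eq:linearized}
\E[(5-4\rho)Y]=O(N^{-5/2}).
\end{equation}
Represent this factor $\rho$ by a fifth replica, and let $S_n=\beta^2\sum_{a<b\leq n}\eps_a\eps_bq_{ab}$. By \eqref{eq:gauss},
\begin{equation}\label{eq:five}
\E_z[(5-4\rho)Y]=\big\la\Psi\,(5e^{S_4}-4e^{S_5})\big\ra_-=\big\la\Psi\,(1+S_4)+O(r^5)\big\ra_-,
\end{equation}
because $e^{S_n}=1+S_n+O(r^2)$ and the average of $S_5$ over $\eps_5$ is $S_4$. Finally, insert $R_{ab}=q_{ab}+\eps_a\eps_b/N$ and use $N^{-1}\leq r^2$. With $F=F(q)$, this gives
\[
\Psi\,(1+S_4)=q_{12}F-\eps_1\eps_2\Big(F+\sum_{a<b\leq4}\eps_a\eps_b\big(\beta^2q_{ab}F+N^{-1}\partial_{ab}F\big)\Big)+O(r^5).
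\]
The average of this expression over $\eps_1,\dots,\eps_4$ is $(1-\beta^2)q_{12}F-N^{-1}\partial_{12}F+O(r^5)$. The claim now follows from \eqref{eq:linearized}, \eqref{eq:five} and \eqref{eq:r}.
\end{proof}

We can now bound the error in \eqref{eq:idea}. After normalization, it is the entire $\CC^{N-1}$-valued function
\begin{equation}\label{eq:Delta}
\Delta(t)=\la x\,\phi(t)\ra_--t\,\rho(t)\la x\,h\ra_-.
\end{equation}

\begin{prop}\label{prop:ibp}
For all $t\in\CC$ with $|t|\leq2$, we have $\E\|\Delta(t)\|^2\leq CN^{-5/2}$.
\end{prop}

\begin{proof}
Let $s=\bar t$, and extend the dot product bilinearly, so that $\|\Delta(t)\|^2=\Delta(s)\cdot\Delta(t)$. Writing $\Delta(s)=\la\phi_1(s)(x^1-sh_3x^3)\ra_-$ and $\Delta(t)=\la\phi_2(t)(x^2-th_4x^4)\ra_-$, we get
\[
\|\Delta(t)\|^2=\big\la\phi_1(s)\phi_2(t)\big(q_{12}-sq_{23}h_3-tq_{14}h_4+st\,q_{34}h_3h_4\big)\big\ra_-.
\]
Apply \eqref{eq:gauss}. After the shift $z\mapsto z+sx^1+tx^2$, the fields $h_3$ and $h_4$ have covariance $q_{34}$ and means $\mu_a=sq_{1a}+tq_{2a}$, $a=3,4$. With $u=st$, we obtain
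\[
\E_z\|\Delta(t)\|^2=\big\la e^{uq_{12}}\big(q_{12}-sq_{23}\mu_3-tq_{14}\mu_4+uq_{34}(q_{34}+\mu_3\mu_4)\big)\big\ra_-.
\]
Multiply out, and collect the terms that agree under the relabelings $1\leftrightarrow2$ and $3\leftrightarrow4$, each of which fixes $q_{12}$. By the symmetry $x^1\mapsto-x^1$, the exponential can be replaced by $\sinh$ in front of the terms that are odd in $x^1$, and by $\cosh$ in front of the even ones. With $w=s^2+t^2$, the result is the exact formula
\[
\begin{split}
\E_z\|\Delta(t)\|^2={}&\big\la\sinh(uq_{12})\,\big(q_{12}-w\,q_{13}q_{23}+2u^2q_{23}q_{34}q_{14}\big)\big\ra_-\\
&+u\,\big\la\cosh(uq_{12})\,\big(q_{34}^2-2q_{13}^2+w\,q_{13}q_{14}q_{34}\big)\big\ra_-.
\end{split}
\]
Now expand in $q$ up to a remainder $O(r^5)$. The terms of degree two and three are
\[
u\,\la q_{12}^2+q_{34}^2-2q_{13}^2\ra_-\qquad\text{and}\qquad uw\,\la q_{13}q_{14}q_{34}-q_{12}q_{13}q_{23}\ra_-.
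\]
Both vanish because the replicas are exchangeable. The term of degree four is $u^3\la q_{12}F(q)\ra_-$, where
\[
F(q)=\tfrac16q_{12}^3+\tfrac12q_{12}\big(q_{34}^2-2q_{13}^2\big)+2q_{23}q_{34}q_{14}.
\]
Here $\partial_{12}F=\frac12(q_{12}^2+q_{34}^2-2q_{13}^2)$, which again has Gibbs average zero. So $\E\la q_{12}F(q)\ra_-=O(N^{-5/2})$ by Lemma \ref{lm:wick}. The remainder contributes $O(N^{-5/2})$ by \eqref{eq:r}.
\end{proof}

To return to the full system, note that conditioning on $\sigma_N=1$ does not change the Gibbs average of a function with $f(-\sigma)=f(\sigma)$. For such $f$, therefore,
\begin{equation}\label{eq:even}
\la f\ra=\rho(\beta)^{-1}\big\la f(\sigma_1,\dots,\sigma_{N-1},1)\,\phi(\beta)\big\ra_-.
\end{equation}
Let $\mM_-=(\la\sigma_k\sigma_l\ra_-)_{k,l<N}$, so that $\sqrt N\la x\,h\ra_-=\mM_-g$. Taking $f=\sigma_N\sigma_j$ in \eqref{eq:even} and using \eqref{eq:Delta}, we find the cavity equation
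\begin{equation}\label{eq:cavity}
(m_{Nj})_{j<N}=\beta\,\mM_-g+\xi,\qquad\xi=\frac{\sqrt N\Delta(\beta)}{\rho(\beta)},\qquad\E\|\xi\|^2\leq CN^{-3/2},
\end{equation}
where the bound comes from Proposition \ref{prop:ibp} and $\rho(\beta)\geq e^{-1/2}$. This implies the first statement of Theorem \ref{thm:main}.

\begin{cor}\label{cor:paths}
We have $\E\|\mM-\mP\|_{\Fr}^2\leq CN^{-1/2}$.
\end{cor}

\begin{proof}
Define $\mP_-$ like $\mP$, with the same edge weights but on the vertex set $\{1,\dots,N-1\}$. A self-avoiding path from $N$ to $j<N$ consists of an edge $\{N,k\}$ followed by a self-avoiding path from $k$ to $j$ in this smaller set, which is empty if $k=j$. Hence $(p_{Nj})_{j<N}=\beta\,\mP_-g$, and by \eqref{eq:cavity},
\begin{equation}\label{eq:row}
(m_{Nj}-p_{Nj})_{j<N}=\beta\,(\mM_--\mP_-)g+\xi.
\end{equation}
Let $\delta_N=\sup_{0\leq\beta\leq\beta_0}(\E\|\mM-\mP\|_{\Fr}^2)^{1/2}$. The pair $(\mM_-,\mP_-)$ is independent of $g$, and it has the law of $(\mM,\mP)$ for $N-1$ spins at inverse temperature $\beta\sqrt v$. Thus
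\[
\E\|(\mM_--\mP_-)g\|^2=N^{-1}\E\|\mM_--\mP_-\|_{\Fr}^2\leq N^{-1}\delta_{N-1}^2.
\]
By the symmetry between sites and $m_{NN}=p_{NN}$, the left side of \eqref{eq:row} has mean square norm $N^{-1}\E\|\mM-\mP\|_{\Fr}^2$. The triangle inequality in $L^2$ therefore gives
\[
\delta_N\leq\beta_0\,\delta_{N-1}+CN^{-1/4}.
\]
Since $\delta_1=0$ and $\beta_0<1$, we conclude that $\delta_N\leq C\sum_{n=2}^N\beta_0^{N-n}n^{-1/4}=O(N^{-1/4})$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to compare $\mM$ with the inverse of $\mK=1+\beta^2-\beta\mG$. Let $\mD$ be the diagonal matrix with entries $d_i=\beta(\mG\mM)_{ii}-\beta^2$, and set
\[
\mQ=(\mK+\mD)\mM-1.
\]
The $d_i$ are chosen so that the diagonal of $\mQ$ vanishes.

\begin{lemma}\label{lm:tap}
We have
\[
\E\|\mD\|_{\op}^4\leq CN^{-1}\qquad\text{and}\qquad\E\big[\mathbf 1_{\{\|\mD\|_{\op}\leq1\}}\|\mQ\|_{\Fr}^2\big]\leq CN^{-1/2}.
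\]
\end{lemma}

\begin{proof}
Apply Cauchy's formula to $\rho-1$ and $\Delta$ on the circle $|t-\beta|=1$. Together with Jensen's inequality, Lemma \ref{lm:rho} and Proposition \ref{prop:ibp}, it gives
\begin{equation}\label{eq:derivatives}
\E|\rho'(\beta)|^4\leq CN^{-2},\qquad\E\|\Delta'(\beta)\|^2\leq CN^{-5/2}.
\end{equation}
Observe that $(\mG\mM)_{Nj}=\la h\sigma_j\ra$ for all $j\leq N$, and that $h\phi(t)=(\partial_t+tv)\phi(t)$. For $j=N$, \eqref{eq:even} yields
\[
(\mG\mM)_{NN}=\frac{\la h\,\phi(\beta)\ra_-}{\rho(\beta)}=\frac{\rho'(\beta)}{\rho(\beta)}+\beta v,\qquad\text{so that}\qquad d_N=\beta\,\frac{\rho'(\beta)}{\rho(\beta)}-\frac{\beta^2}N.
\]
By \eqref{eq:derivatives} and the symmetry between sites, $\E\|\mD\|_{\op}^4\leq N\,\E d_N^4\leq CN^{-1}$.

For $j<N$, apply $\partial_t+tv$ to \eqref{eq:Delta} to get
\[
\la x\,h\,\phi(t)\ra_-=\big(\rho(t)+t\la h\,\phi(t)\ra_-\big)\la x\,h\ra_-+\Delta'(t)+tv\Delta(t).
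\]
Set $t=\beta$ and multiply by $\sqrt N/\rho(\beta)$. By \eqref{eq:even}, and with $\lambda=1+\beta(\mG\mM)_{NN}=1+\beta^2+d_N$, this becomes
\begin{equation}\label{eq:GM}
\big((\mG\mM)_{Nj}\big)_{j<N}=\lambda\,\mM_-g+\zeta,\qquad\zeta=\frac{\sqrt N\big(\Delta'(\beta)+\beta v\Delta(\beta)\big)}{\rho(\beta)}.
\end{equation}
Proposition \ref{prop:ibp} and \eqref{eq:derivatives} show that $\E\|\zeta\|^2\leq CN^{-3/2}$. When we combine \eqref{eq:cavity} and \eqref{eq:GM}, the vector $\mM_-g$ cancels:
\[
(\mQ_{Nj})_{j<N}=\big(\lambda\,m_{Nj}-\beta(\mG\mM)_{Nj}\big)_{j<N}=\lambda\xi-\beta\zeta.
\]
The event $\{\|\mD\|_{\op}\leq1\}$ is invariant under permutations of the sites, and $|\lambda|\leq3$ on it. Since $\mQ_{NN}=0$, we obtain
\[
\E\big[\mathbf 1_{\{\|\mD\|_{\op}\leq1\}}\|\mQ\|_{\Fr}^2\big]\leq N\,\E\big(3\|\xi\|+\|\zeta\|\big)^2\leq CN^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
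Take $\beta_0=\beta$. By Corollary \ref{cor:paths}, Lemma \ref{lm:tap} and Markov's inequality, each of $\|\mM-\mP\|_{\Fr}$, $\|\mD\|_{\op}$ and $\|\mQ\|_{\Fr}$ is $O(N^{-1/4})$ in probability. The largest eigenvalue of $\mG$ tends to $2$, so with probability tending to one, both $\mK$ and $\mK+\mD$ are bounded below by $(1-\beta)^2/2$. On this event,
\[
\|\mM-\mK^{-1}\|_{\op}=\big\|(\mK+\mD)^{-1}(\mQ-\mD\mK^{-1})\big\|_{\op}\leq C\big(\|\mQ\|_{\Fr}+\|\mD\|_{\op}\big).
\]
Hence $\|\mM-\mK^{-1}\|_{\op}=O(N^{-1/4})$ in probability. The same then holds for $\|\mP-\mK^{-1}\|_{\op}$, which is at most $\|\mM-\mP\|_{\Fr}+\|\mM-\mK^{-1}\|_{\op}$.
\end{proof}

\end{document}
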